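\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{\downarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{Intersections of local $A$-packets via exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

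\begin{document}
\maketitle

\begin{abstract}
Atobe proved that two extended multi-segments define the same irreducible
representation of a $p$-adic classical group exactly when they are connected
by three elementary operations. We give a simpler proof. Derivatives act on
these representations as strictly upper triangular matrices act on a tensor
product of exterior powers. This allows us to read off a normal form from the
representation, with no induction on the rank.
\end{abstract}

\section{Introduction}
Arthur \cite{Ar} described the discrete automorphic spectrum of quasi-split
symplectic and orthogonal groups in terms of \emph{$A$-packets}. Local
$A$-packets may overlap, so one would like to list those which contain a given
representation.
\vskip 10pt

Let $G_n$ be the split group $\SO_{2n+1}(F)$ or $\Sp_{2n}(F)$ over a $p$-adic
field $F$. M{\oe}glin reduced the construction of the packets $\Pi_\psi$ to
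parameters $\psi$ of good parity. For these, Atobe \cite{At1} recast her
construction as follows. An \emph{extended multi-segment} $\EE$ is a sequence
of segments $[A_i,B_i]_\rho$ with some additional data. It gives a parameter
$\psi_\EE$ and a representation $\pi(\EE)$, and $\Pi_\psi$ consists of the
nonzero $\pi(\EE)$ with $\psi_\EE \cong \psi$. The question thus takes a
combinatorial form.

\begin{problem}
When do two extended multi-segments give the same nonzero representation?
\end{problem}

The answer is \cite[Theorems 1.4, 3.5]{At2}. Our aim is to reprove it.

\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $\EE_1, \EE_2$ be extended multi-segments for $G_n$ with
$\pi(\EE_1) \neq 0$. We have $\pi(\EE_1) \cong \pi(\EE_2)$ if and only if
finitely many operations (C), (UI), (P) of Definition \ref{ops} and their
inverses lead from $\EE_1$ to $\EE_2$.
\end{thm}

Two proofs are known. The one in \cite{At2} is an induction on the rank. Its
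inductive step rests on \cite[Theorem 5.1, Algorithms 5.5, 5.6]{At1}, and
negative $B_i$ are handled by \cite[Theorem 3.6]{At1}, which compares the
Langlands data of $\pi(\EE)$ with those of a translate. Independently,
Hazeltine--Liu--Lo \cite{HLL1} proved an equivalent statement. They use the
formula for Aubert duals and a partial dual, and they treat integral and
half-integral segments separately. Their recent extension to even orthogonal
groups \cite{HLL2} is deduced from the symplectic case.
\vskip 10pt

Our proof uses none of these tools. They are replaced by one linear statement.
The derivatives satisfy the Serre relations, so the Lie algebra $\nn$ of
strictly upper triangular matrices acts on the Grothendieck group. Attach to
$\EE$ the vector
\[
v_\EE = \bigotimes_i \, v_{B_i} \wedge v_{B_i+1} \wedge \dots \wedge v_{A_i}.
\]
If $\EE'$ is obtained by translating the segments of $\EE$, then every relation
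$u\,v_\EE = c\,v_{\EE'}$ with $u \in U(\nn)$ gives
$u\,\pi(\EE) = c\,\pi(\EE')$ (Proposition \ref{model}). The signs of the $B_i$
play no role here.

Call $\EE$ \emph{reduced} if (UI) cannot be applied to it, even after
reordering. The linear statement and one combinatorial argument give a closed
formula.

\begin{thm}[Theorem \ref{rigid}]\label{intro2}
Suppose that $\pi(\EE) \neq 0$, that $\EE$ is reduced, and that all
$B_i \geq 1$. For $x \geq 1$, take successively the highest derivatives of
$\pi(\EE)$ at $x, x+1, x+2, \ldots$. The one at $y$ has order
$\#\{i \mid x \leq B_i \leq y \leq A_i\}$.
\end{thm}

These numbers determine the segments of $\EE$, and Theorem \ref{intro1} follows
after a translation. The results on $\pi(\EE)$ that we quote are collected in
Theorem \ref{known}, and they concern only the case where all $B_i \geq 0$. As
in both earlier proofs, they include the non-vanishing criterion.
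\vskip 10pt

Several ideas are borrowed. That (UI) is the obstruction to lowering segments
is the idea of \cite[Section 5]{At1}. The uniqueness of the reduced form, and
its relation to derivatives, were found in \cite{HLL1}. Adding phantoms and
then translating is the strategy of \cite[Section 4.3]{At2}. The coordinates
$\mu_i$ are due to Bo\v{s}njak--Stadler \cite{BS}, and the reduction to
neighbouring rows in Proposition \ref{lower} is close in spirit to Huang's work
\cite{Hua} on $\mathrm{U}(p,q)$. The Serre relations for Jacquet functors are
well known (see e.g.\ \cite{G}). Proposition \ref{model} is an analogue of
coherent continuation for real groups; a precise comparison of translation and
Jacquet functors is given in \cite{DHXZ}.
\vskip 10pt

Section \ref{s.pre} collects facts on Langlands data and derivatives. Section
\ref{s.main} contains the definitions, the statements and an example. The
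proofs occupy Section \ref{s.proof}.
\vskip 10pt

\noindent
\textbf{Notation.}
We write $S_a$ for the $a$-dimensional irreducible representation of
$\SL_2(\C)$. The letter $\rho$ denotes a self-dual irreducible cuspidal
representation of some $\GL_d(F)$, or the corresponding representation of the
Weil group. Let $\Lambda$ be the coset $\Z$ or $1/2+\Z$ consisting of those $y$
for which $\rho \boxtimes S_{2|y|+1}$ has the same type as the dual group of
$G_n$. All representations of $G_n$ considered below are of good parity, so
that all exponents lie in $\Lambda$. We put $\delta_x(y) = 1$ if $y = x$, and
$\delta_x(y) = 0$ otherwise.

Derivatives for non-isomorphic $\rho$ commute, and each of our operations
concerns a single $\rho$. We therefore write as if there were only one $\rho$.
In general, one imposes each hypothesis for all $\rho$, performs each step for
one $\rho$ after another, and takes in Section \ref{s.model} the direct sums
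over $\rho$ of $V$ and of $\nn$.

\section{Preliminary}\label{s.pre}
We fix notation for Langlands data and recall what we need about derivatives.

\subsection{Langlands classification}
Let $\Delta[x,y]$ be the socle of
$\rho|\cdot|^x \times \rho|\cdot|^{x-1} \times \dots \times \rho|\cdot|^y$.
An irreducible representation
\[
\sigma = L(\Delta[x_1,-z_1], \dots, \Delta[x_p,-z_p]; \pi(\phi,\ep)),
\qquad -z_i \leq x_i < z_i,
\]
is the socle of its standard module
$\Delta[x_1,-z_1] \times \dots \times \Delta[x_p,-z_p] \rtimes \pi(\phi,\ep)$,
in which it occurs once. Here $\pi(\phi,\ep)$ is the tempered representation
with parameter $\phi$ and character $\ep$. Since unlinked segments commute, we
may and do arrange that $x_1 \leq \dots \leq x_p$.

The \emph{endpoints} of $\sigma$ are the $x_i$, the $z_i$, and one number $z$
for each summand $\rho \boxtimes S_{2z+1}$ of $\phi$. Let $n_\sigma(y)$ be the
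number of endpoints equal to $y$. Note that $z_i > 0$, and that only the $x_i$
can be negative.

\subsection{Derivatives}
Let $\RR$ be the direct sum over $n$ of the complexified Grothendieck groups of
finite length representations of $G_n$. The \emph{derivative}
$D_y \colon \RR \to \RR$ takes the coefficient of $\rho|\cdot|^y$ in the
Jacquet module to $\GL_d(F) \times G_{n-d}$. Put $D_y^{(k)} = D_y^k/k!$. If
$D_y^{(k)}\sigma \neq 0 = D_y^{(k+1)}\sigma$, then $D_y^{(k)}\sigma$ is the
\emph{highest derivative} at $y$, and $k$ is its \emph{order}.

\begin{prop}\label{der}
Let $\sigma$ be irreducible.
\begin{enumerate}
\item \textup{(\cite[Lemma 3.1.3]{J}, \cite[Sections 3.2, 3.3]{AM})}
A highest derivative $D_y^{(k)}\sigma$ is isotypic. If $y \neq 0$, it is
irreducible and $\sigma = \soc((\rho|\cdot|^y)^k \rtimes D_y^{(k)}\sigma)$.
\item \textup{(A special case of \cite[Proposition 6.1, Theorem 7.1]{AM})}
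Let $y \neq 0$, $n_\sigma(y) = 1$ and $n_\sigma(y-1) = 0$. If $y = 1/2$ comes
from $\rho \boxtimes S_2 \subset \phi$, assume that
$\ep(\rho \boxtimes S_2) = 1$. Then $D_y\sigma$ is irreducible. Its data are
obtained by changing the endpoint $y$ to $y-1$, keeping the signs, and dropping
an empty segment or $\rho \boxtimes S_0$.
\item \textup{(\cite[Proposition 8.3 (ii)]{X1})}
If $\sigma \in \Pi_\psi$ with
$\psi = \bigoplus_i \rho \boxtimes S_{a_i} \boxtimes S_{b_i}$, and if
$D_y^k \sigma \neq 0$, then $k \leq \#\{i \mid a_i-b_i = 2y\}$.
\end{enumerate}
\end{prop}

At $y = 0$ we need one elementary case.

\begin{lem}\label{zero}
Let $\Lambda = \Z$. Suppose that $n_\sigma(-1) = 0$, and put
$k = n_\sigma(0)$. If $\phi$ contains $\rho \boxtimes S_1$, then
$D_0^{(k)}\sigma = 0$. Otherwise $D_0^{(k)}\sigma$ is irreducible, and its data
are obtained by changing every $\Delta[0,-z]$ to $\Delta[-1,-z]$.
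\end{lem}
\begin{proof}
Let $I$ be the standard module of $\sigma$, and let $q$ be the multiplicity of
$\rho \boxtimes S_1$ in $\phi$. If $D_0^{(j)}\pi(\phi,\ep) \neq 0$, then
$\pi(\phi,\ep) \hookrightarrow \rho^j \rtimes \tau$ with $\tau$ tempered, so
$2j \leq q$. By Tadi\'c's formula \cite{T}, $D_0^{(k)}I$ vanishes unless
$k \leq (k-q)+q/2$, that is, unless $q=0$.

For $q = 0$, the same formula gives $D_0^{(k)}I = I'$ and $D_0I' = 0$, where
$I'$ is the standard module of the modified data. As $\rho$ commutes with
$\Delta[x,-z]$ for $x \leq -2$ and for $x = 0$, we have
$I \hookrightarrow \rho^k \rtimes I'$. Frobenius reciprocity gives
$\soc(I') \leq D_0^{(k)}\sigma \leq I'$ in $\RR$. The middle term is isotypic,
and $\soc(I')$ occurs once in $I'$.
\end{proof}

\subsection{Extended cuspidal support}
A function $f$ on $\Lambda$ is \emph{symmetric} if $f(y) = f(-1-y)$.

\begin{lem}\label{symm}
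If $\sigma'$ is a constituent of $D_x\sigma$, then
$n_{\sigma'} - (n_\sigma - \delta_x + \delta_{x-1})$ is symmetric.
\end{lem}
\begin{proof}
Let $\lambda_\sigma(y)$ be the multiplicity of $\rho|\cdot|^y$ in M{\oe}glin's
extended cuspidal support of $\sigma$. By definition, a factor
$\rho|\cdot|^x$ of the cuspidal support contributes $\delta_x+\delta_{-x}$ to
it, so $\lambda_{\sigma'} = \lambda_\sigma - \delta_x - \delta_{-x}$. For
$\pi(\phi,\ep)$, each summand $\rho \boxtimes S_{2z+1}$ of $\phi$ contributes
the interval from $-z$ to $z$ (\cite[4.1 Proposition]{M1}). Hence
\[
\lambda_\sigma(y) - \lambda_\sigma(y+1) = n_\sigma(y) - n_\sigma(-1-y).
\]
Subtract this from the same identity for $\sigma'$.
\end{proof}

\section{Main results and an example}\label{s.main}
We now recall the definitions from \cite{At1, At2} and state the results.

\subsection{Extended multi-segments}
A \emph{row} is a triple $([A,B],l,\eta)$. Here $[A,B] = \{A, A-1, \dots, B\}$
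is a nonempty segment in $\Lambda$ of length $b = A-B+1$, the integer $l$
satisfies $0 \leq l \leq b/2$, and $\eta$ is a sign, which is disregarded when
$l = b/2$. For two rows, write $i \lhd j$ if $A_i < A_j$ and $B_i < B_j$. If
neither $i \lhd j$ nor $j \lhd i$, then one segment contains the other, and we
call the rows \emph{nested}. A total order on the rows is \emph{admissible} if
it extends $\lhd$.

\begin{defi}
An \emph{extended multi-segment} for $G_n$ is an admissibly ordered sequence
$\EE = (([A_i,B_i],l_i,\eta_i))_{1 \leq i \leq r}$ of rows such that
\begin{itemize}
\item $A_i+B_i \geq 0$ for all $i$;
\item $\psi_\EE = \bigoplus_i \rho \boxtimes S_{A_i+B_i+1} \boxtimes S_{b_i}$
is an $A$-parameter for $G_n$;
\item $\prod_i (-1)^{[b_i/2]+l_i}\eta_i^{b_i} = 1$.
\end{itemize}
\end{defi}

A \emph{translate} of $\EE$ is obtained by replacing $[A_i,B_i]$ with
$[A_i+t_i,B_i+t_i]$ for some $t_i \in \Z$, provided that the order stays
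admissible. We write $\EE_{+t}$ if all $t_i$ equal $t$. Any translate of an
extended multi-segment is called a \emph{formal} one; it may violate
$A_i+B_i \geq 0$. \emph{From now on $\EE$ is allowed to be formal.} We call
$\EE$ \emph{non-negative} if all $B_i \geq 0$, and \emph{separated} if moreover
$A_i < B_{i+1}$ for all $i$.

For separated $\EE$, one defines
\begin{equation}\label{sep}
\pi(\EE) = L\Bigl( (\Delta[B_i+j,-A_i+j])_{i,\ 0 \leq j < l_i};\,
\pi(\phi,\ep) \Bigr),
\end{equation}
where $\phi$ is the sum of the $\rho \boxtimes S_{2z+1}$ with
$B_i+l_i \leq z \leq A_i-l_i$, and $\ep$ takes the value
$(-1)^{z-B_i-l_i}\eta_i$ on this summand. In general, choose a separated
translate $\widetilde\EE$ with all $t_i \geq 0$, and put
\begin{equation}\label{def}
\begin{gathered}
\pi(\EE) = W_r \cdots W_1\, \pi(\widetilde\EE) \in \RR, \\
W_i = w_i(1) w_i(2) \cdots w_i(t_i), \qquad
w_i(s) = D_{A_i+s} \cdots D_{B_i+s+1} D_{B_i+s}.
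\end{gathered}
\end{equation}
This is the definition of \cite[Section 3.2]{At1}. We use it for every formal
$\EE$ and every admissible order. Its independence of $\widetilde\EE$ in this
generality will follow from Proposition \ref{model}.

\subsection{Three operations}
Following \cite{BS}, we encode $(l_i,\eta_i)$ by the integer
\[
\mu_i = (-1)^{\sum_{j<i}(b_j-1)}\, \eta_i\, (b_i-2l_i),
\]
and we put $d(i,j) = |A_i-A_j|+|B_i-B_j|$. The \emph{gap} of two adjacent rows
is $|\mu_i-\mu_j|$. It is congruent to $d(i,j)$ modulo $2$. In these
coordinates, the operations of \cite[Definition 3.4]{At2} read as follows.

\begin{defi}\label{ops}
\begin{description}
\item[(C)]
Exchange two adjacent nested rows. The inner row keeps its value
$\mu_{\mathrm{in}}$, and the value $\mu_{\mathrm{out}}$ of the outer row
becomes $2\mu_{\mathrm{in}}-\mu_{\mathrm{out}}$.
\item[(UI)]
Let $i \lhd j$ be adjacent rows with $\mu_j-\mu_i = s\,d(i,j)$, where
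$s = \pm1$. Replace their segments with $[A_j,B_i]$ and $[A_i,B_j]$, and
subtract $s(A_j-A_i)$ from both values. If the second segment is empty, delete
it.
\item[(P)]
Insert a \emph{phantom} $([A,-1-A],[b/2],+1)$ as the first row, where
$A \in \Lambda$, $A \geq -1/2$, and $b = 2A+2$.
\end{description}
In each case the other rows keep their $(l,\eta)$, and the result is required
to be a formal extended multi-segment. Two extended multi-segments are
\emph{strongly equivalent} if a finite chain of these operations and their
inverses joins them.
\end{defi}

The three cases of \cite[Theorem 5.2]{At1} are the ways in which a gap can be
equal to $d(i,j)$. Note that (P) is always possible if all $A_i+B_i \geq -1$,
and that (C) and (UI) commute with $\EE \mapsto \EE_{+t}$. A \emph{reordering}
of $\EE$ is the result of a chain of operations (C). Here are the results on
$\pi(\EE)$ that we take from the literature.

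\begin{thm}\label{known}
Let $\EE$ be non-negative.
\begin{enumerate}
\item \textup{(\cite{M2}, \cite[Section 8]{X1}, \cite[Section 3.2]{At1})}
The element $\pi(\EE)$ does not depend on $\widetilde\EE$. It is zero or an
irreducible member of $\Pi_{\psi_\EE}$. If it is nonzero, then $\EE$ is
determined by $\pi(\EE)$ and the ordered sequence of its segments.
\item \textup{(\cite{X2}, \cite[Theorem 1.4]{At1})}
We have $\pi(\EE) \neq 0$ if and only if, in every reordering of $\EE$, all
adjacent rows satisfy
\begin{equation}\label{N}
|\mu_i-\mu_j| \leq d(i,j).
\end{equation}
\item \textup{(\cite[Theorem 1.3]{X2}, \cite[Theorem 5.2]{At1})}
If $\pi(\EE) \neq 0$, then applying (C) or (UI) to $\EE$ does not change
$\pi(\EE)$.
\end{enumerate}
\end{thm}

For nested rows, \eqref{N} says that the gap is at most $|b_i-b_j|$. It ensures
that (C) preserves the bounds $|\mu_i| \leq b_i$, and hence can be applied.

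\subsection{Statements}
The main theorem is the following.

\begin{thm}\label{main}
Let $\EE_1, \EE_2$ be extended multi-segments for $G_n$ with
$\pi(\EE_1) \neq 0$. They are strongly equivalent if and only if
$\pi(\EE_1) \cong \pi(\EE_2)$.
\end{thm}

Call $\EE$ \emph{reduced} if (UI) applies to none of its reorderings. Put
\[
m_\EE(y) = \#\{i \mid B_i \leq y \leq A_i\}, \qquad
m_{\EE,x}(y) = \#\{i \mid x \leq B_i \leq y \leq A_i\}.
\]
The function $m_\EE$ is unchanged by (C) and (UI).

\begin{thm}\label{rigid}
Let $\EE$ be reduced, with $\pi(\EE) \neq 0$ and all $B_i \geq 1$. For
$x \geq 1$, the successive highest derivatives of $\pi(\EE)$ at
$x, x+1, \ldots$ have orders $m_{\EE,x}(x), m_{\EE,x}(x+1), \ldots$. In
particular, $\pi(\EE)$ determines such an $\EE$ up to reordering.
\end{thm}

\subsection{Example}
Let $\rho$ be the trivial character of $\GL_1(F)$, and write a row as
$[A,B]^\mu$. We compare two of the extended multi-segments for $\Sp_8(F)$
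listed in \cite[Section 3.4]{At2}:
\[
\EE = ([2,0]^{-3}), \qquad \EE' = ([1,-1]^{-1}, [0,0]^{1}, [2,2]^{-1}).
\]
Since $m_{\EE'}-m_\EE = \delta_0+\delta_{-1}$, we add the phantom $[0,-1]$ to
$\EE$. Then we reduce both sides:
\begin{align*}
\EE &\xrightarrow{\mathrm{(P)}} ([0,-1]^0, [2,0]^3)
\xrightarrow{\mathrm{(UI)}} ([2,-1]^{-2}, [0,0]^1), \\
\EE' &\xrightarrow{\mathrm{(C)}} ([0,0]^1, [1,-1]^3, [2,2]^{-1})
\xrightarrow{\mathrm{(UI)}} ([0,0]^1, [2,-1]^4)
\xrightarrow{\mathrm{(C)}} ([2,-1]^{-2}, [0,0]^1).
\end{align*}
The proof below shows that this procedure always succeeds when the
representations agree and are nonzero.

\section{Proof of main results}\label{s.proof}
We first construct the linear model, and then deduce Theorems \ref{rigid} and
\ref{main}.

\subsection{A linear model for derivatives}\label{s.model}
Let $V$ be the vector space with basis $(v_y)_{y \in \Lambda}$. Let $\nn$ be
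the Lie algebra spanned by the matrix units $e_{y,z} \colon v_z \mapsto v_y$
with $y < z$. It is generated by the $e_y = e_{y-1,y}$, subject to the Serre
relations. The derivatives satisfy these relations:
\[
D_xD_y = D_yD_x \quad (|x-y|>1), \qquad
D_x^2D_y - 2D_xD_yD_x + D_yD_x^2 = 0 \quad (|x-y|=1).
\]
Indeed, by transitivity of Jacquet functors, it suffices to look at the
irreducible representations of general linear groups with exponents $\{x,y\}$
and $\{x,x,y\}$. In the first case, the minimal Jacquet module is $(xy)+(yx)$.
In the second, it is $2(xxy)+(xyx)$ or $(xyx)+2(yxx)$. Thus $e_y \mapsto D_y$
makes $\RR$ a module over $U(\nn)$, and we regard the $W_i$ as elements of
$U(\nn)$.

For a segment, put $v_{[A,B]} = v_B \wedge v_{B+1} \wedge \dots \wedge v_A$.
It is killed by $e_y$ for all $y \neq B$. Put
\[
v_\EE = v_{[A_1,B_1]} \otimes \dots \otimes v_{[A_r,B_r]}.
\]

\begin{lem}\label{word}
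In the notation of \eqref{def}, we have
$W_r \cdots W_1\, v_{\widetilde\EE} = v_\EE$.
\end{lem}
\begin{proof}
Write $w_i(s) = e_{A+1} \cdots e_{B+1}$. We show that it moves the $i$-th
factor from $[A+1,B+1]$ to $[A,B]$ and does nothing else. At this stage, the
earlier factors are in their final positions, and the later ones lie above
$A+1$. The last letter $e_{A+1}$ must act on a factor which contained $v_{A+1}$
from the start. An earlier row $j$ with $A_j \geq A+1 > A_i$ has
$B_j \leq B_i \leq B$ by admissibility, so its factor is killed by every letter
of $w_i(s)$. Hence $e_{A+1}$ acts on the $i$-th factor. This gives zero unless
$e_A, \dots, e_{B+1}$ have all acted on that factor.
\end{proof}

\begin{prop}\label{model}
Let $\EE'$ be a translate of $\EE$, let $u \in U(\nn)$ and $c \in \C$. Then
\[
u\, v_\EE = c\, v_{\EE'} \implies u\, \pi(\EE) = c\, \pi(\EE').
\]
In particular, $u\, v_\EE = 0$ implies $u\, \pi(\EE) = 0$.
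\end{prop}
\begin{proof}
Choose a separated translate $\YY$, with segments $Y_1, \dots, Y_r$, lying
above the translates used to define $\pi(\EE)$ and $\pi(\EE')$. We take
$M = \max Y_r$ larger than all indices occurring in $u$. Take $t$ so large that
all segments $Z_i = Y_i+t$ lie above $M$. Let $V_M$ be the span of the $v_y$
with $y \leq M$. The $e_{y,z}$ with $y \leq M < z$ commute with one another.
So we can define a linear map $\Phi \colon \bigotimes_i \bigwedge^{b_i} V_M \to \RR$ by
\[
\Phi\Bigl( \bigotimes_i v_{y_{i,1}} \wedge \dots \wedge v_{y_{i,b_i}} \Bigr)
= \prod_i \frac{1}{b_i!}
\det\bigl(e_{y_{i,p},\,z}\bigr)_{1 \leq p \leq b_i,\ z \in Z_i}
\cdot \pi(\YY_{+t}),
\]
with the columns in increasing order. For $x,y \leq M < z$, we have
$[e_x, e_{y,z}] = \delta_x(y)\, e_{y-1,z}$. Also $D_x \pi(\YY_{+t}) = 0$ by
Proposition \ref{der} (3). Hence $\Phi$ commutes with $e_x$ for all $x \leq M$.

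We claim that $\Phi(v_\YY) = \pi(\YY)$. Let $\pi_i$ be the representation
attached to the separated translate with segments
$Y_1, \dots, Y_i, Z_{i+1}, \dots, Z_r$. Let $J$ be the interval from $\min Y_i$
to $\max Z_i$, and let $\nn_J$ be spanned by the $e_{y,z}$ with $y,z \in J$.
The vector $v_{Z_i}$ is a lowest weight vector of the fundamental
representation $\bigwedge^{b_i}\C^J$. By \cite[Theorem 21.4]{Hum}, its
annihilator in $U(\nn_J)$ is the left ideal generated by $e_{\min Z_i}^2$ and
the $e_x \in \nn_J$ with $x \neq \min Z_i$. These generators kill $\pi_{i-1}$,
again by Proposition \ref{der} (3).

Now the $i$-th factor in the formula for $\Phi(v_\YY)$ sends $v_{Z_i}$ to
$v_{Y_i}$. So does the word $W_i$ which lowers $Z_i$ to $Y_i$. Both lie in
$U(\nn_J)$, so they agree on $\pi_{i-1}$, and $W_i\pi_{i-1} = \pi_i$ by Theorem
\ref{known} (1). As $\pi_0 = \pi(\YY_{+t})$ and $\pi_r = \pi(\YY)$, the claim
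follows.

By \eqref{def} and Lemma \ref{word}, we now get
$\Phi(v_{\widetilde\EE}) = \pi(\widetilde\EE)$, and then
$\Phi(v_\EE) = \pi(\EE)$. Likewise $\Phi(v_{\EE'}) = \pi(\EE')$. Apply $\Phi$
to the given relation.
\end{proof}

Taking $\EE' = \EE$ and $u = c = 1$, with two choices of $\widetilde\EE$, shows
that \eqref{def} is independent of this choice.

The \emph{weight} of a tensor product of wedges of basis vectors is the
function which counts the occurrences of each $v_y$. The weight of $v_\EE$ is
$m_\EE$, and $e_x$ adds $\delta_{x-1}-\delta_x$ to weights. For separated
$\EE$, we have $n_{\pi(\EE)} = m_\EE$ by \eqref{sep}. So Lemmas \ref{symm} and
\ref{word} give the following.

\begin{cor}\label{weight}
Let $u$ be a monomial in the $e_x$, possibly empty, such that $u\,v_\EE$ is
nonzero of weight $m$. Then $n_\sigma - m$ is symmetric for every constituent
$\sigma$ of $u\,\pi(\EE)$.
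\end{cor}

\subsection{Lowering rows}
Fix $x \in \Lambda$. Let $\EE^\dn$ be obtained from $\EE$ by lowering by $1$
every row with $B_i \geq x$. We mark its data by $\dn$. Two facts are immediate
from the definition.
\begin{enumerate}
\item[(a)]
If $i \lhd j$, then $A_i^\dn \leq A_j^\dn$, $B_i^\dn \leq B_j^\dn$ and
$d^\dn(i,j) \geq d(i,j)-2$.
\item[(b)]
If $i,j$ are nested in $\EE$, they are nested in $\EE^\dn$, and
$d^\dn(i,j) = d(i,j)$.
\end{enumerate}
In particular, every order admissible for $\EE$ is admissible for $\EE^\dn$.

\begin{cor}\label{formula}
Put $k_y = m_{\EE,x}(y)$. Then
\[
\cdots D_{x+2}^{(k_{x+2})} D_{x+1}^{(k_{x+1})} D_x^{(k_x)}\, \pi(\EE)
= \pi(\EE^\dn).
\]
If $\pi(\EE^\dn) \neq 0$, then each step is a highest derivative.
\end{cor}
\begin{proof}
Let $v^{(y)}$ be obtained from $v_\EE$ by lowering by $1$ all indices $\leq y$
in the rows with $B_i \geq x$. Thus $v^{(x-1)} = v_\EE$, and
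$v^{(y)} = v_{\EE^\dn}$ for large $y$. For $y \geq x$, exactly $k_y$ factors of
$v^{(y-1)}$ are not killed by $e_y$, and each of them is killed by $e_y^2$.
Hence $e_y^{k_y} v^{(y-1)} = k_y!\, v^{(y)}$ and $e_y^{k_y+1} v^{(y-1)} = 0$.
Apply Proposition \ref{model}.
\end{proof}

\begin{prop}\label{lower}
If $\EE$ is as in Theorem \ref{rigid}, then $\pi(\EE^\dn) \neq 0$.
\end{prop}
\begin{proof}
We check \eqref{N} for $\EE^\dn$. The rows keep the labels $1, \dots, r$ that
they have in $\EE$.

We first attach values $\mu_i$ to every total order. Rank the rows by their
lengths $b_i$, breaking ties by labels. When two adjacent rows are exchanged,
reflect the value of the higher-ranked one in the value of the other. The
result depends only on the final order. To see this, let $s$ be the row of
lowest rank, reflect in $\mu_s$ the values of all rows before $s$, and forget
$s$. This procedure is unaffected by exchanges involving $s$ and commutes with
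all other exchanges, so we may induct on $r$. The rule agrees with (C) on
nested rows. (For equal segments, \eqref{N} forces equal values, and the
tie-break is then immaterial.) The values so defined are the same for $\EE$ and
$\EE^\dn$.

We shall use the following observation. Suppose that $i,k,j$ are consecutive,
with gaps $\alpha$ and $\beta$. After exchanging $k$ with either neighbour,
\begin{equation}\label{three}
\text{the gap of $i$ and $j$ is $\alpha+\beta$ or $|\alpha-\beta|$.}
\end{equation}

Call two adjacent rows $i,j$ \emph{bad} if their gap exceeds $d^\dn(i,j)$.
Suppose that a bad pair occurs in some admissible order of $\EE^\dn$. Choose
one, with $i<j$, for which $(d^\dn(i,j), |i-j|)$ is lexicographically smallest.

\begin{description}
\item[Step 1]
\emph{The pair is bad in every admissible order of $\EE^\dn$ in which it is
adjacent.}
Any two such orders are joined, through admissible orders, by moves of three
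kinds: exchanging $i$ and $j$, exchanging two other rows, and carrying a row
$k$ across both $i$ and $j$. Start from an order in which the pair is bad.
Moves of the first two kinds preserve its gap. So does a move of the third kind
if $k$ has the highest or the lowest rank of the three, since $\mu_i$ and
$\mu_j$ are then both fixed or both reflected in $\mu_k$.

In the remaining case, the segment of $k$ lies between the other two for
inclusion, so that
\begin{equation}\label{add}
d^\dn(i,j) = d^\dn(i,k) + d^\dn(k,j).
\end{equation}
Consider the order with $k$ in the middle. If exactly one summand is zero, the
corresponding pair is smaller than $\{i,j\}$, so its gap is zero. By
\eqref{three}, the move then preserves the gap of $i$ and $j$. Otherwise both
pairs are smaller than $\{i,j\}$; when both summands vanish, this is because
$i<k<j$. Then \eqref{three} and \eqref{add} show that $\{i,j\}$ was not bad, a
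contradiction.

\item[Step 2]
\emph{There is $k$ with $i \lhd k \lhd j$ in $\EE$.}
If not, then $i$ and $j$ are adjacent in some admissible order of $\EE$. There
their gap is at most $d(i,j)$, by Theorem \ref{known} (2). If $i \lhd j$,
equality is excluded because $\EE$ is reduced, so the gap is at most $d(i,j)-2$
by parity. By (a) and (b), the pair is not bad in this order, contrary to
Step 1.

\item[Step 3]
\emph{Conclusion.}
For this $k$ we have $i<k<j$, and (a) gives
\[
A_i^\dn \leq A_k^\dn \leq A_j^\dn, \qquad B_i^\dn \leq B_k^\dn \leq B_j^\dn.
\]
Thus \eqref{add} holds, and both $\{i,k\}$ and $\{k,j\}$ are smaller than
$\{i,j\}$. Since $i$ and $j$ are adjacent in an admissible order of $\EE^\dn$,
no row $h$ satisfies $i \lhd^\dn h \lhd^\dn j$. By the displayed inequalities,
no row lies between any two of $i,k,j$ for $\lhd^\dn$. Hence $i,k,j$ are
consecutive in some admissible order of $\EE^\dn$, and $k$ is nested with $i$
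or with $j$ in $\EE^\dn$. Exchange $k$ with that row. By \eqref{three} and
\eqref{add}, the pair $\{i,j\}$ is not bad in the resulting order. This
contradicts Step 1.
\end{description}
So there is no bad pair, and Theorem \ref{known} (2) gives
$\pi(\EE^\dn) \neq 0$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
The first assertion follows from Corollary \ref{formula} and Proposition
\ref{lower}. So $\pi(\EE)$ determines all the numbers $m_{\EE,x}(y)$ with
$x \geq 1$. The number of rows with segment $[A,B]$ is
\[
m_{\EE,B}(A) - m_{\EE,B+1}(A) - m_{\EE,B}(A+1) + m_{\EE,B+1}(A+1).
\]
Hence two such extended multi-segments with the same representation have the
same segments. After a reordering, these appear in the same order, and Theorem
\ref{known} (1) and (3) show that the two coincide. \qed

\subsection{Translations}
The next statement removes the restriction $B_i \geq 1$.

\begin{prop}\label{shift}
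Suppose that $m_\FF = m_{\FF'}$ and $\pi(\FF) = \pi(\FF') \neq 0$. If $t \geq 0$
and both $\FF_{+t}$ and $\FF'_{+t}$ are non-negative, then
$\pi(\FF_{+t}) = \pi(\FF'_{+t}) \neq 0$.
\end{prop}
\begin{proof}
Apply Corollary \ref{formula} $t$ times, with $x$ below all rows. Since
$m_\FF = m_{\FF'}$, one and the same sequence of highest derivatives
$D_y^{(k)}$ carries $\pi(\FF_{+t})$ to $\pi(\FF)$ and $\pi(\FF'_{+t})$ to
$\pi(\FF')$. The initial terms are nonzero, hence irreducible. It suffices to
show that each step takes an irreducible $\sigma$ to an irreducible
representation, from which $\sigma$ is recovered by a rule depending only on
$y$ and $k$. For $y \neq 0$, this is Proposition \ref{der} (1).

Let $y = 0$. The vector corresponding to $\sigma$ is the vector $v^{(-1)}$ from
the proof of Corollary \ref{formula}. It contains $v_0$ exactly $k$ times, and
it does not contain $v_{-1}$. It is therefore killed by every word in the $e_z$
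with $z<0$ which involves $e_{-1}$. By Proposition \ref{model}, so is $\sigma$.
If some $x_i$ in the data of $\sigma$ were equal to $-1$, then by Frobenius
reciprocity the segments with $x_i \leq -1$ would spell such a word which does
not kill $\sigma$. Thus $n_\sigma(-1) = 0$, and Corollary \ref{weight} gives
$n_\sigma(0) = k$. By Lemma \ref{zero}, $D_0^{(k)}\sigma$ is irreducible, and
we recover $\sigma$ by changing every $\Delta[-1,-z]$ in its data to
$\Delta[0,-z]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For the first implication, we show that the three operations preserve
$\pi(\EE)$ for every formal $\EE$, whether or not $\pi(\EE)$ vanishes. This
covers their inverses as well.

\begin{description}
\item[Operations (C) and (UI)]
Let $\EE'$ arise from $\EE$ by one of these. Translate the rows upwards, the
two rows concerned by the same amount. We do this so that all new segments lie
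above $0$ and above the old ones, and so that the other rows are far from this
pair and from one another. We obtain $\FF$ from $\EE$, and $\FF'$ from $\EE'$.
If the pair satisfies \eqref{N}, then $\pi(\FF) \neq 0$ and
$\pi(\FF) = \pi(\FF')$ by Theorem \ref{known} (2) and (3). Otherwise the
operation is (C), and both vanish.

The commuting product
$u = \prod_i \prod_{y \in [A_i,B_i]} e_{y,y+t_i}$ is the same for $\EE$ and
$\EE'$. It satisfies $u\,v_\FF = 2^c v_\EE$ and $u\,v_{\FF'} = 2^c v_{\EE'}$,
where $c$ is the size of the intersection of the two segments. By Proposition
\ref{model}, $\pi(\EE) = \pi(\EE')$.

\item[Operation (P)]
The phantom is the first row to be lowered in \eqref{def}. So it suffices to
show that $W_1$ erases its contribution to \eqref{sep}, the other rows being
far above. When raised by $s \geq 1$, it contributes $l$ segments of length
$2s$ and, if $b$ is odd, the summand $\rho \boxtimes S_{2s}$ with sign $+1$.
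Each letter $D_y$ of $W_1$ is applied when $y$ is a simple endpoint and $y-1$
is not an endpoint. If $y = 0$, this endpoint is one of the $x_i$. By
Proposition \ref{der} (2) and Lemma \ref{zero}, the word $w_1(s)$ therefore
replaces $s$ with $s-1$. At $s = 0$ the contribution is empty.
\end{description}

Conversely, suppose that $\pi(\EE_1) \cong \pi(\EE_2) \neq 0$. By Corollary
\ref{weight}, the function $m_{\EE_1}-m_{\EE_2}$ is symmetric. It is thus an
integral combination of the indicator functions of the segments $[A,-1-A]$.
Adding phantoms to $\EE_1$ and $\EE_2$, we obtain $\FF_1$ and $\FF_2$ with
$m_{\FF_1} = m_{\FF_2}$. By what we have just proved,
$\pi(\FF_1) = \pi(\FF_2) \neq 0$.

Choose $t \geq 0$ such that all rows of $(\FF_1)_{+t}$ and $(\FF_2)_{+t}$ have
$B_i \geq 1$. By Proposition \ref{shift}, these two define the same nonzero
representation. The operation (UI) preserves $\sum_i b_i$ and strictly
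increases $\sum_i b_i^2$. So finitely many operations (C) and (UI) turn each of
them into a reduced extended multi-segment, still with all $B_i \geq 1$. By
Theorem \ref{rigid}, the two results differ by a reordering.

Translating this chain back by $t$, we join $\FF_1$ to $\FF_2$ by (C), (UI) and
their inverses. Every row occurring in it has $A+B \geq -1$. Hence $\EE_1$ and
$\EE_2$ are strongly equivalent. \qed

\end{document}
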